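\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.9cm]{geometry}
\usepackage[colorlinks,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\allowdisplaybreaks

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Rem}[Thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\e}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\dn}{\cdot\nabla}
\newcommand{\rb}{\bar\rho}
\newcommand{\rt}{\tilde\rho}
\newcommand{\ot}{\tilde\omega}
\newcommand{\uv}{\mathbf{u}}
\newcommand{\uvt}{\tilde{\mathbf{u}}}
\newcommand{\wv}{\mathbf{w}}
\newcommand{\zv}{\mathbf{z}}
\newcommand{\hv}{\mathbf{h}}
\newcommand{\gv}{\mathbf{g}}
\newcommand{\Ub}{\bar U}
\newcommand{\Ut}{\tilde U}
\newcommand{\cP}{\mathcal{P}}
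\newcommand{\cN}{\mathcal{N}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\tn}[1]{\lvert\!\lvert\!\lvert#1\rvert\!\rvert\!\rvert}

\begin{document}

\title[Rarefaction waves under periodic perturbations]{A short proof of the
stability of planar rarefaction waves for 3-d isentropic Navier-Stokes
equations under periodic perturbations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Huang, Xu and Yuan proved that a weak planar rarefaction wave is
asymptotically stable for the 3-d isentropic Navier-Stokes equations under
small periodic perturbations in $H^5(\T^3)$ with zero average. We give a short,
self-contained proof, which needs the perturbation only in $H^3(\T^3)$. The
error of the ansatz is never computed: it is bounded by using twice the
Lipschitz continuity of the Navier-Stokes operator on a unit cell. A single
energy inequality then gives both the decay of the periodic solutions and the
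stability of the wave.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The motion of an isentropic viscous gas in $\R^3$ is described by
\begin{equation}\label{NS}
\begin{cases}
\p_t\rho+\dv(\rho\uv)=0,\\
\p_t(\rho\uv)+\dv(\rho\uv\otimes\uv)+\nabla p(\rho)=L\uv,
\end{cases}
\qquad L:=\mu\Delta+(\mu+\lambda)\nabla\dv .
\end{equation}
Here $\rho>0$ is the density, $\uv=(u_1,u_2,u_3)$ is the velocity,
$p(\rho)=\rho^\gamma$ with $\gamma\ge1$, and the viscosities satisfy $\mu>0$ and
$\lambda+\frac23\mu\ge0$. We write $U=(\rho,\uv)$.

Fix a state $\Ub^-=(\rb^-,\bar u_1^-,0,0)$ with $\rb^->0$. The 2-rarefaction
curve of the Euler equations through this state is
\[
u_1=\bar u_1^-+\int_{\rb^-}^{\rho}\frac{\sqrt{p'(z)}}{z}\,dz,
\qquad u_2=u_3=0 .
\]
Let $\Ub^+=(\rb^+,\bar u_1^+,0,0)$ lie on it, with $\rb^+>\rb^-$, and let
$\lambda_2^\pm$ be the values at $\Ub^\pm$ of the speed
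$\lambda_2=u_1+\sqrt{p'(\rho)}$. Along the curve
$d\lambda_2=\frac{\gamma+1}{2}\,du_1$. Hence the curve has a smooth
parametrization by $\xi=\lambda_2$,
\begin{equation}\label{curve}
W(\xi)=\Big(R(\xi),\ \bar u_1^-+\tfrac{2}{\gamma+1}(\xi-\lambda_2^-),\ 0,\ 0\Big),
\qquad R'>0 .
\end{equation}
The planar centered rarefaction wave from $\Ub^-$ to $\Ub^+$ is
\[
U^r(x_1,t)=(\rho^r,u_1^r,0,0)=W\big(\omega(x_1/t)\big),
\]
where $\omega(\xi)$ is the point of $[\lambda_2^-,\lambda_2^+]$ nearest to $\xi$.

In one dimension, the stability of rarefaction waves for \eqref{NS} is due to
Matsumura-Nishihara \cite{MN86,MN92}; for decay rates see the recent work of
He-Huang-Liu-Xu \cite{HHLX}. In several dimensions, Xin \cite{Xin} treated scalar
viscous conservation laws. Li-Wang \cite{LW} and Li-Wang-Wang \cite{LWW} treated
the Navier-Stokes equations on $\R\times\T$ and on $\R\times\T^2$, and
Duan-Huang-Li-Xu \cite{DHLX} recently treated the full system on $\R^3$. In these
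works the perturbation decays as $|x_1|\to\infty$.

Periodic perturbations do not decay at infinity. They were studied for scalar
laws by Xin-Yuan-Yuan \cite{XYY} in one dimension and by Huang-Yuan \cite{HY} in
several dimensions. The latter compared the solution with an ansatz that
interpolates between two periodic solutions. Huang-Xu-Yuan \cite{HXY} used such
an ansatz to prove the stability of $U^r$ for \eqref{NS}, and ansatzes of this
type have since been applied to other waves and systems \cite{CLZ,HX,Y}. Our
purpose is to simplify the proof of the main theorem of \cite{HXY}.

\vspace{0.3cm}

We recall the setting of \cite{HXY}. Following \cite{MN86}, let $\ot(x_1,t)$ solve
\[
\p_t\ot+\ot\,\p_1\ot=0,\qquad
\ot(x_1,0)=\frac{\lambda_2^++\lambda_2^-}{2}
+\frac{\lambda_2^+-\lambda_2^-}{2}\tanh x_1 ,
\]
and define the smooth wave $\Ut^r=(\rt^r,\uvt^r)=(\rt^r,\tilde u_1^r,0,0):=W(\ot)$.
The initial data are
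\begin{equation}\label{ic}
(\rho,\rho\uv)(x,0)=(\rt^r,\rt^r\uvt^r)(x_1,0)+(v_0,\wv_0)(x),
\end{equation}
where $(v_0,\wv_0)$ is a function on $\T^3=(\R/\mathbb Z)^3$ with
\begin{equation}\label{zero}
\int_{\T^3}(v_0,\wv_0)\,dx=0 .
\end{equation}

\textbf{Ansatz.} Write $\Ub^\pm=(\rb^\pm,\bar\uv^\pm)$, and let
$U^\pm=(\rho^\pm,\uv^\pm)$ be the solutions of \eqref{NS} on $\T^3$ with
\begin{equation}\label{icper}
(\rho^\pm,\rho^\pm\uv^\pm)(x,0)=(\rb^\pm,\rb^\pm\bar\uv^\pm)+(v_0,\wv_0)(x).
\end{equation}
They are constructed in Lemma \ref{Lem-per}. Put
\[
\sigma=\frac{\rt^r-\rb^-}{\rb^+-\rb^-},\qquad
\eta=\frac{\tilde u_1^r-\bar u_1^-}{\bar u_1^+-\bar u_1^-},\qquad
\Theta=\operatorname{diag}(\sigma,\eta,\eta,\eta).
\]
The smooth wave and the ansatz $\Ut=(\rt,\uvt)$ of \cite{HXY} are then
\begin{equation}\label{ansatz}
\Ut^r=(1-\Theta)\Ub^-+\Theta\Ub^+,\qquad
\Ut:=(1-\Theta)U^-+\Theta U^+ .
\end{equation}
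Both are functions on $\Omega:=\R\times\T^2$.

\begin{Thm}\label{Thm}
There exist $\delta_0,\e_0>0$, depending only on $\gamma,\mu,\lambda$ and
$\Ub^-$, with the following property. If \eqref{zero} holds and
\[
\delta:=\rb^+-\rb^-\le\delta_0,\qquad
\e:=\norm{(v_0,\wv_0)}_{H^3(\T^3)}\le\e_0,
\]
then the problem \eqref{NS}, \eqref{ic} has a unique global solution that is
periodic in $x_2,x_3$ and satisfies
\begin{equation}\label{class}
\begin{aligned}
(\rho-\rt,\uv-\uvt)&\in (C\cap L^\infty)\big([0,\infty);H^2(\Omega)\big),\\
\nabla(\rho-\rt)&\in L^2\big(0,\infty;H^1(\Omega)\big),\\
\nabla(\uv-\uvt)&\in L^2\big(0,\infty;H^2(\Omega)\big).
\end{aligned}
\end{equation}
Moreover,
\begin{equation}\label{limit}
\sup_{x\in\R^3}\big|(\rho,\uv)(x,t)-(\rho^r,u_1^r,0,0)(x_1,t)\big|\to0
\qquad\text{as }t\to\infty .
\end{equation}
\end{Thm}

\begin{Rem}
The main theorem of \cite{HXY} has the same ansatz and the same conclusions,
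under smallness in $H^5(\T^3)$. It is therefore contained in Theorem \ref{Thm}.
\end{Rem}

The proof differs from that of \cite{HXY} in three ways.

\begin{enumerate}
\item \emph{The error of the ansatz is not computed.} In \cite{HXY} it is expanded
into ten remainders. We observe instead that $\Ut$ is close to $\Ut^r$ for large
$t$, while $\Ut$ and $\Ut^r$ are both close to exact solutions for large $|x_1|$.
Lipschitz continuity turns each fact into a bound for the error, and the
geometric mean of the two bounds is integrable in space and time.

\item \emph{There is one energy inequality.} In \cite{HXY} the derivatives are
estimated order by order, in five lemmas with sixteen groups of error terms. We
use the exact structure of \eqref{NS} only at order zero. For the derivatives we
freeze the coefficients and treat all orders at once. The same inequality on
$\T^3$ gives the decay of $U^\pm$.

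\item \emph{Products are estimated on unit cells.} This replaces the
Gagliardo-Nirenberg decomposition on $\R\times\T^2$ from \cite{HY}, and it is the
reason why $H^3$ suffices.
\end{enumerate}

The individual tools are classical. The relative entropy method goes back to
Dafermos \cite{Da} and DiPerna \cite{Di}, and \cite{HXY} also starts from it. The
use of the sign of $\p_1\tilde u_1^r$, and of a one-dimensional inequality for
the viscous error of the smooth wave, comes from \cite{MN86}; see also
\cite{LW,LWW}. Frozen coefficients and the cross term which recovers dissipation
for the density are the method of Matsumura-Nishida \cite{MNi} and
Shizuta-Kawashima \cite{SK}. Uniformly local Sobolev norms were used by Kato
\cite{Ka}. Our contribution is the argument in (1) and the arrangement in (2)
and (3). No lemma of \cite{HXY} is assumed.

Section 2 contains the notation and the preliminary lemmas. Section 3 proves the
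energy inequality and Theorem \ref{Thm}. The appendix treats the periodic
solutions, the error of the ansatz, and local existence.

\section{Preliminaries}

\textbf{Notations.} The letters $C,c$ denote positive constants depending only on
$\gamma,\mu,\lambda,\Ub^-$. We assume $\delta,\e\le1$. The Galilean change
$x_1\mapsto x_1-\bar u_1^-t$, $u_1\mapsto u_1-\bar u_1^-$ preserves \eqref{NS} and
all the constructions above, and it replaces $w_{0,1}$ by
$w_{0,1}-\bar u_1^-v_0$. Thus we may assume that
\[
\Ub^-=(\rb,0).
\]
With $A(\rho):=p'(\rho)/\rho$, the system \eqref{NS} reads $\cP(U)=0$, where
\[
\cP(U):=\p_tU+\cN(U),\qquad
\cN(U):=\big(\dv(\rho\uv),\ \uv\dn\uv+A(\rho)\nabla\rho-\rho^{-1}L\uv\big).
\]

The domain $\Sigma$ will be $\Omega$ or $\T^3$. We cut it into the cells
$Q_j=(j,j+1)\times\T^2$, where $j\in\mathbb Z$ for $\Omega$ and $j=0$ for $\T^3$.
Set
\[
\norm f_{k,j}=\norm f_{H^k(Q_j)},\qquad
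\norm f_k=\Big(\sum_j\norm f_{k,j}^2\Big)^{1/2},\qquad
[f]_k=\sup_j\norm f_{k,j}.
\]
Thus $\norm\cdot_k$ is the norm of $H^k(\Sigma)$, and $[f]_k\le\norm f_k$. We write
$\norm\cdot=\norm\cdot_0$ and
$(f,g)_k=\sum_{|n|\le k}\int_\Sigma\p^nf\cdot\p^ng\,dx$. Throughout,
$s\in\{2,3\}$.

\begin{Lem}\label{Lem-calc}
Let $0\le k\le s$.
\begin{itemize}
\item[i)] If $|n|+|n'|\le k$, then
$\norm{\p^nf\,\p^{n'}g}_{0,j}\le C\norm f_{s,j}\norm g_{k,j}$. In particular,
\[
\norm{fg}_k\le C[f]_s\norm g_k,\qquad \norm{fg}_k\le C\norm f_s[g]_k .
\]
\item[ii)] Let $b(\rho)$ be $A(\rho)$ or $\rho^{-1}$. If $\norm{\rho_1-\rb}_{s,j}$ and
$\norm{\rho_2-\rb}_{s,j}$ are small, then
$\norm{b(\rho_1)-b(\rho_2)}_{k,j}\le C\norm{\rho_1-\rho_2}_{k,j}$.
\item[iii)] For $f\in H^1(\Omega)$,
$\ \sup_{x_1}\norm{f(x_1,\cdot)}_{L^2(\T^2)}^2\le\norm f\,\norm{\p_1f}$.
\end{itemize}
\end{Lem}

\begin{proof}
On a cell, $H^2\subset L^\infty$ and $H^1\subset L^4$. For i), estimate the two
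factors in $L^\infty\times L^2$, $L^4\times L^4$ or $L^2\times L^\infty$, according
as $|n|\le s-2$, $|n|=s-1$ or $|n|=s$. Then sum the squares over $j$. For ii),
\[
b(\rho_1)-b(\rho_2)=(\rho_1-\rho_2)\int_0^1b'\big(\rho_2+\tau(\rho_1-\rho_2)\big)d\tau .
\]
The integral is bounded in the Banach algebra $H^s(Q_j)$, since $b'$ is analytic
at $\rb$. Now apply i). For iii), integrate $\p_1|f|^2$ over the two parts of
$\Omega$ on either side of $x_1$, and average.
\end{proof}

The next lemma is the standard estimate for a transport equation.

\begin{Lem}\label{Lem-tr}
Let $1\le k\le s$, $I=[t_0,t_1]$, $\int_I[\uv]_{s+1}dt<\infty$ and
$f\in L^1(I;H^k)$. For data in $H^k$, the equation $\p_t\phi+\uv\dn\phi=f$ has a
unique solution $\phi\in C(I;H^k)$. It satisfies
\begin{align}
\frac12\frac d{dt}\norm{\nabla\phi}_{k-1}^2
&\le(\nabla f,\nabla\phi)_{k-1}+C[\nabla\uv]_s\norm{\nabla\phi}_{k-1}^2,\label{tr1}\\
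\sup_I\norm\phi_k&\le Ce^{C\int_I[\nabla\uv]_sdt}
\Big(\norm{\phi(t_0)}_k+\int_I\norm f_k\,dt\Big).\label{tr2}
\end{align}
\end{Lem}

\begin{proof}
Note that $\uv\in L^1(I;W^{1,\infty})$. If $g\in L^\infty(I;L^2)$ and
$\p_tg+\uv\dn g=q\in L^1(I;L^2)$, then $g\in C(I;L^2)$ and
\[
\frac d{dt}\norm g^2=\int(g^2\dv\uv+2gq)\,dx .
\]
This follows by mollifying the equation, because the commutator of $\uv\dn$ with
the mollifier, applied to $g$, tends to zero in $L^1(I;L^2)$ (Friedrichs' lemma;
cf.\ \cite[Lemma II.1]{DL}).

Apply this to $g=\p^n\phi$ with $|n|\le k$. By the Leibniz rule and Lemma
\ref{Lem-calc} i),
$\norm{\p^n(\uv\dn\phi)-\uv\dn\p^n\phi}\le C[\nabla\uv]_s\norm{\nabla\phi}_{k-1}$.
For any solution in $L^\infty(I;H^k)$ we obtain continuity in time, \eqref{tr1}
and, by Gronwall's inequality, \eqref{tr2}. Uniqueness follows. For existence,
regularize $\uv$, $f$ and the data, solve along characteristics, and take a weak
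limit using \eqref{tr2}.
\end{proof}

For the smooth wave, put
\[
\Lambda=\lambda_2^+-\lambda_2^-,\qquad K=\max|\lambda_2^\pm|,\qquad
\beta(t)=\frac{\Lambda}{1+\Lambda t}.
\]
Then $c\delta\le\Lambda\le C\delta$ and $K\le C$. Parts i), ii) and iv) below are
essentially in \cite{MN86}.

\begin{Lem}\label{Lem-rare}
The smooth wave has the following properties.
\begin{itemize}
\item[i)] $\Ut^r$ solves the Euler equations, and $\p_1\tilde u_1^r>0$.
\item[ii)] $|\p_1^k\Ut^r|\le C\beta$ for $k=1,2,3$, and
$\norm{\p_1^k\tilde u_1^r}_{L^1(\R)}\le C\beta$ for $k=2,3$.
\item[iii)] For each derivative $\p$ in $(x_1,t)$ of order $0,1,2$ or $3$,
\[
|\p\Theta|\le C\min\{1,e^{2(Kt+x_1)}\},\qquad
|\p(1-\Theta)|\le C\min\{1,e^{2(Kt-x_1)}\}.
\]
\item[iv)] $\sup_{x_1}|\Ut^r-U^r|\le Ct^{-1/2}$.
\end{itemize}
\end{Lem}

\begin{proof}
The Euler equations follow from $\p_t\Ut^r=-\ot\,\p_1\Ut^r$ and
$\rt^r\p_1\tilde u_1^r=\sqrt{p'(\rt^r)}\,\p_1\rt^r$. By \eqref{curve},
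$\ot=\lambda_2^-+\Lambda\eta$. The method of characteristics gives
\[
\eta=(1+e^{-2y})^{-1},\qquad x_1=y+t\ot .
\]
Hence, with $J:=1+2\Lambda t\,\eta(1-\eta)$,
\[
0<\p_1\eta=\frac{2\eta(1-\eta)}{J}\le\frac1{2+\Lambda t},\qquad
\p_1^2\eta=\frac{2(1-2\eta)}{J^2}\,\p_1\eta,\qquad |\p_1J|\le2 .
\]
One more differentiation shows $|\p_1^2\eta|+|\p_1^3\eta|\le CJ^{-2}\p_1\eta$. Also
\[
\int_\R J^{-2}\p_1\eta\,dx_1\le2\int_0^{1/2}\frac{d\eta}{(1+\Lambda t\eta)^2}
=\frac2{2+\Lambda t}.
\]
Since $\Ut^r=W(\lambda_2^-+\Lambda\eta)$ and $\tilde u_1^r$ is affine in $\eta$, this
proves i) and ii).

As $\p_t\eta=-\ot\,\p_1\eta$, all derivatives of $\eta$ of order $1$ to $3$ are
bounded by $C\eta(1-\eta)$. Moreover $\sigma=S(\eta)$, where
$S(z)=\delta^{-1}(R(\lambda_2^-+\Lambda z)-\rb^-)$ satisfies $S(0)=0$, $S(1)=1$ and
$\norm S_{C^3[0,1]}\le C$. Therefore $|\p\Theta|\le C\eta$ and
$|\p(1-\Theta)|\le C(1-\eta)$. Now iii) follows from $\eta\le e^{2y}$,
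$1-\eta\le e^{-2y}$ and $|x_1-y|\le Kt$.

Finally, $x_1/t=\ot+y/t$. So $\omega(x_1/t)$ is within $|y|/t$ of $\ot$, and it
lies between $\ot$ and $\lambda_2^\pm$ when $\pm y\ge0$. Thus
$|\omega(x_1/t)-\ot|\le\min\{|y|/t,\Lambda e^{-2|y|}\}\le(\Lambda/t)^{1/2}$, which
gives iv).
\end{proof}

The last two lemmas are proved in the appendix.

\begin{Lem}\label{Lem-per}
If $\delta$ and $\e$ are small, each problem \eqref{NS}, \eqref{icper} has a unique
solution $U^\pm\in C([0,\infty);H^3(\T^3))$ with
$\uv^\pm\in L^2_{\rm loc}([0,\infty);H^4(\T^3))$. For some $\alpha>0$ independent
of $\delta$ and $\e$,
\[
\norm{U^\pm(t)-\Ub^\pm}_{H^3(\T^3)}\le C\e e^{-\alpha t}.
\]
\end{Lem}

\begin{Lem}\label{Lem-err}
Let $\delta$ and $\e$ be small, and let $U_0$ be the value of $(\rho,\uv)$ given by
\eqref{ic}. Put $(g_0,\gv)=\cP(\Ut)-\cP(\Ut^r)$ and
$\zeta(t)=\e^{1/2}e^{-\alpha t/3}$. Then, on $\Omega$,
\[
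[\Ut-\Ut^r]_3+\norm{g_0}_2+\norm{\gv}_1\le C\zeta(t),\qquad
\norm{U_0-\Ut(0)}_2^2\le C\e .
\]
\end{Lem}

\section{Reformulation of the problem and proof}

We treat two situations together. Until the proof of Theorem \ref{Thm}, the
symbol $\Ut=(\rt,\uvt)$ stands for either
\begin{itemize}
\item[(a)] one of the constant states $\Ub^\pm$, with $\Sigma=\T^3$ and $s=3$, or
\item[(b)] the ansatz \eqref{ansatz}, with $\Sigma=\Omega$ and $s=2$.
\end{itemize}
Put $(h_0,\hv)=\cP(\Ut)$. We assume only that, for a small $\nu$ and all $t\ge0$,
\begin{equation}\label{bg}
[\Ut-\Ub^-]_{s+1}+\norm{h_0}_s+\norm{\hv}_{s-1}\le\nu .
\end{equation}
In case (a) this is evident for small $\delta$. Thus the results below may be
used to prove Lemma \ref{Lem-per}.

Let $V=(\phi,\psi)=U-\Ut$ and $a=A(\rb)$. Subtracting $\cP(\Ut)=(h_0,\hv)$ from
$\cP(U)=0$ gives
\begin{equation}\label{pert}
\begin{cases}
\p_t\phi+\uv\dn\phi+\rb\dv\psi=F,\\
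\p_t\psi+a\nabla\phi-\rb^{-1}L\psi=G,
\end{cases}
\end{equation}
where
\begin{align*}
F={}&(\rb-\rho)\dv\psi-\big\{\psi\dn\rt+\phi\dv\uvt+h_0\big\},\\
G={}&(a-A(\rho))\nabla\phi+(\rho^{-1}-\rb^{-1})L\psi-\uv\dn\psi\\
&-\big\{\psi\dn\uvt+(A(\rho)-A(\rt))\nabla\rt-(\rho^{-1}-\rt^{-1})L\uvt+\hv\big\}.
\end{align*}
A \emph{solution} on a compact interval $I$ means a solution of \eqref{pert} with
$\rho>0$, $V\in C(I;H^s)$ and $\psi\in L^2(I;H^{s+1})$. Define
\begin{align*}
D^2&=\norm{\nabla\phi}_{s-1}^2+\norm{\nabla\psi}_s^2,\\
Y&=\tfrac12\big(a\rb^{-1}\norm{\nabla\phi}_{s-1}^2+\norm{\nabla\psi}_{s-1}^2\big),\\
m&=[\nabla\Ut]_s\norm V_s+\norm{h_0}_s+\norm{\hv}_{s-1}.
\end{align*}
With $\Pi=p(\rho)-p(\rt)-p'(\rt)\phi$, which is nonnegative as $p$ is convex, put
\begin{equation}\label{R}
\cR=-\int_\Sigma\Big\{\rho\,\psi\cdot(\psi\dn\uvt)+\Pi\dv\uvt
+\psi\cdot\Big(\rho\hv+\frac\phi\rt L\uvt\Big)+A(\rt)\phi h_0\Big\}dx .
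\end{equation}

\begin{Thm}[A priori estimate]\label{Thm-ap}
There is $\nu_0>0$ with the following property. Let \eqref{bg} hold with
$\nu\le\nu_0$, and let $V$ be a solution on $I$ with $\sup_I\norm V_s\le\nu$. Then
there is an absolutely continuous function $E$ with
$c\norm V_s^2\le E\le C\norm V_s^2$ such that, almost everywhere on $I$,
\begin{equation}\label{energy}
E'+cD^2\le\cR+Cm^2,\qquad Y'\le C(D^2+m^2).
\end{equation}
\end{Thm}

\begin{proof}
We have $[U-\Ub^-]_s\le2\nu$. In $F$ and $G$, each term outside the braces is a
coefficient of size $C\nu$ in $[\cdot]_s$ times a derivative controlled by $D$. The
terms inside the braces are controlled by $m$. Thus Lemma \ref{Lem-calc} gives
\begin{equation}\label{FG}
\norm F_s+\norm G_{s-1}+\norm{\uv\dn\phi}_{s-1}\le C(\nu D+m).
\end{equation}
In particular $\p_tV\in L^2(I;H^{s-1})$. Together with $\psi\in L^2(I;H^{s+1})$ and
Lemma \ref{Lem-tr}, this justifies the computations below.

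\emph{Step 1. Relative entropy.} Let
\[
B=\int_{\rt}^\rho A(z)\,dz,\qquad \Phi=\int_{\rt}^\rho(\rho-z)A(z)\,dz .
\]
Then $c\phi^2\le\Phi\le C\phi^2$, $\p_\rho\Phi=B$, $\p_{\rt}\Phi=-A(\rt)\phi$ and
$\rho B-\Phi=p(\rho)-p(\rt)$. Since
\[
(\p_t+\uvt\dn)\rho=-\dv(\rho\psi)-\rho\dv\uvt,\qquad
(\p_t+\uvt\dn)\rt=h_0-\rt\dv\uvt,
\]
the chain rule gives
\[
\p_t\Phi+\dv(\Phi\uvt)+B\dv(\rho\psi)=-\Pi\dv\uvt-A(\rt)\phi h_0 .
\]
The second equation in \eqref{pert}, multiplied by $\rho$, is
\[
\rho(\p_t+\uv\dn)\psi+\rho\nabla B-L\psi
=-\rho\,\psi\dn\uvt-\rho\hv-\frac\phi\rt L\uvt .
\]
Take its scalar product with $\psi$, add the preceding identity, and integrate,
using the conservation of mass. The terms with $B$ cancel. As $\mu+\lambda>0$, the
function $E_0=\int(\frac12\rho|\psi|^2+\Phi)\,dx$ satisfies
\begin{equation}\label{E0}
E_0'+\mu\norm{\nabla\psi}^2\le\cR .
\end{equation}

\emph{Step 2. All derivatives.} In this step and the next, $(\cdot,\cdot)$ means
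$(\cdot,\cdot)_{s-1}$. We have $[\nabla\uv]_s\le C\nu+D$ and
$\norm{\nabla\phi}_{s-1}\le\min\{C\nu,D\}$. So \eqref{tr1} and \eqref{pert} give
\begin{align*}
\frac12\frac d{dt}\norm{\nabla\phi}_{s-1}^2
&\le-\rb\,(\nabla\dv\psi,\nabla\phi)+(\nabla F,\nabla\phi)+C\nu D^2,\\
\frac12\frac d{dt}\norm{\nabla\psi}_{s-1}^2
&=a\,(\Delta\psi,\nabla\phi)-\rb^{-1}(L\psi,\Delta\psi)-(G,\Delta\psi).
\end{align*}
Integration by parts shows that
$(\Delta\psi,\nabla\phi)=(\nabla\dv\psi,\nabla\phi)$ and
$(L\psi,\Delta\psi)\ge\mu\norm{\nabla^2\psi}_{s-1}^2$. Hence the coupling terms
cancel in $Y'$, and by \eqref{FG},
\begin{equation}\label{Y}
Y'+\mu\rb^{-1}\norm{\nabla^2\psi}_{s-1}^2\le C(\nu D+m)D .
\end{equation}
This contains the second inequality in \eqref{energy}.

\emph{Step 3. The cross term.} By \eqref{pert} and \eqref{FG},
\begin{equation}\label{X}
\begin{aligned}
\frac d{dt}(\psi,\nabla\phi)
&=(G+\rb^{-1}L\psi-a\nabla\phi,\nabla\phi)
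-(\dv\psi,F-\uv\dn\phi-\rb\dv\psi)\\
&\le-\frac a2\norm{\nabla\phi}_{s-1}^2+C\norm{\nabla\psi}_s^2+C(\nu D+m)D .
\end{aligned}
\end{equation}
Put $E=E_0+Y+\kappa(\psi,\nabla\phi)$. Fix $\kappa>0$ so small that $E$ is
comparable to $\norm V_s^2$, and that $\kappa C\norm{\nabla\psi}_s^2$ is at most
half of the dissipation in \eqref{E0} and \eqref{Y}. Adding the three
inequalities gives $E'+cD^2\le\cR+C(\nu D+m)D$. Taking $\nu_0$ small and using
Young's inequality finishes the proof.
\end{proof}

We also need local existence. Its proof is the usual iteration and is given in
the appendix.

\begin{Prop}[Local existence]\label{Prop-loc}
There are $\nu_1,T_0>0$ such that, if \eqref{bg} holds with $\nu\le\nu_1$, then for
any $t_0\ge0$ and any data with $\norm{V(t_0)}_s\le\nu_1$ there is a solution on
$[t_0,t_0+T_0]$. Any two solutions with these data agree on some interval
$[t_0,t_0+\tau]$ with $\tau>0$.
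\end{Prop}

From now on $\nu=\min\{\nu_0,\nu_1,1\}$. We use the following continuation
principle.

\begin{itemize}
\item[(C)] \emph{Assume \eqref{bg} and $\norm{V(0)}_s\le\nu/2$. Suppose that, for
every $T$, each solution on $[0,T]$ with these data and $\sup\norm V_s\le\nu$
satisfies $\sup\norm V_s\le\nu/2$. Then there is a unique global solution, and
$\norm{V(t)}_s\le\nu/2$ for all $t$.}
\end{itemize}

Indeed, a solution on $[0,T]$ bounded by $\nu/2$ extends to $[0,T+T_0]$. Its norm
is continuous and cannot reach $\nu$ for a first time, so it stays bounded by
$\nu/2$, and we can repeat. For uniqueness, apply Proposition \ref{Prop-loc} at
the last time up to which another solution agrees with this one.

\vspace{0.3cm}

\begin{proof}[\bfseries Proof of Theorem \ref{Thm}]
We are in case (b). By Lemma \ref{Lem-rare} i),
$\cP(\Ut^r)=(0,-L\uvt^r/\rt^r)$, so
\[
h_0=g_0,\qquad \hv=\gv-\frac{L\uvt^r}{\rt^r},\qquad
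L\uvt^r=(2\mu+\lambda)(\p_1^2\tilde u_1^r,0,0).
\]
The $L^1$ and $L^\infty$ bounds in Lemma \ref{Lem-rare} ii) give
$\norm{L\uvt^r/\rt^r}_1\le C\beta$. With Lemma \ref{Lem-err}, we get
\[
[\nabla\Ut]_2+\norm{h_0}_2+\norm{\hv}_1\le C(\beta+\zeta),\qquad
[\Ut-\Ub^-]_3\le C(\delta+\e^{1/2}).
\]
Hence \eqref{bg} and $\norm{V(0)}_2\le\nu/2$ hold for small $\delta_0,\e_0$.

Let $V$ be a solution on $[0,T]$ with $\sup\norm V_2\le\nu\le1$. Then
$m\le C(\beta+\zeta)$. To estimate $\cR$, write $\uvt=\uvt^r+\zv$, where
$[\zv]_3\le C\zeta$. The terms of \eqref{R} fall into three groups.
\begin{itemize}
\item The terms with $\nabla\uvt^r$ sum to
$-\int\p_1\tilde u_1^r\,(\rho\psi_1^2+\Pi)\,dx\le0$.
\item The terms with $\zv$, $g_0$ or $\gv$ are at most
\[
C\norm{\nabla\zv}_{L^\infty}\norm V^2+C\norm\phi\,\norm\psi_2[L\zv]_0
+C\norm{(g_0,\gv)}\,\norm V\le C\zeta .
\]
\item By Lemmas \ref{Lem-calc} iii) and \ref{Lem-rare} ii), the terms with
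$L\uvt^r$ are at most
\[
C\int_\Omega|\p_1^2\tilde u_1^r|\,|\psi|\,dx
\le C\beta\norm\psi^{1/2}\norm{\p_1\psi}^{1/2}\le C\beta D^{1/2}.
\]
\end{itemize}
By Young's inequality, \eqref{energy} becomes
\[
E'+\frac c2D^2\le C(\beta^{4/3}+\zeta).
\]
Since $\int_0^\infty\beta^{4/3}dt=3\Lambda^{1/3}$ and $E(0)\le C\e$, it follows that
\begin{equation}\label{bound}
\sup_{[0,T]}\norm V_2^2+\int_0^TD^2\,dt\le C(\delta^{1/3}+\e^{1/2}).
\end{equation}
Choose $\delta_0,\e_0$ so that the right side is at most $\nu^2/4$. Then (C) gives
a unique global solution, and \eqref{bound} for all $T$ gives \eqref{class}.

It remains to prove \eqref{limit}. We have $Y\le CD^2$ and $Y'\le C(D^2+m^2)$.
Integrate the latter from $\tau$ to $t$ and average over $\tau\in[t-1,t]$. As
$D^2+m^2$ is integrable on $(0,\infty)$,
\[
c\norm{\nabla V(t)}_1^2\le Y(t)\le C\int_{t-1}^t(D^2+m^2)\,d\tau\to0 .
\]
The Sobolev inequality on a cell and Lemma \ref{Lem-calc} iii) now give
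\[
\norm V_{L^\infty}\le C\big([V]_0+\norm{\nabla V}_1\big)
\le C\big(\norm V^{1/2}\norm{\nabla V}^{1/2}+\norm{\nabla V}_1\big)\to0 .
\]
Finally $|\Ut-U^r|\le C\zeta+Ct^{-1/2}$ by Lemmas \ref{Lem-err} and
\ref{Lem-rare} iv). This proves \eqref{limit}.
\end{proof}

\section{Appendix}

\begin{proof}[Proof of Lemma \ref{Lem-per}]
We use case (a) of Section 3. Here $\cR=m=0$, and $\norm{V(0)}_3\le C\e$ by Lemma
\ref{Lem-calc}. The conservation of mass and momentum and \eqref{zero} give
$\int\phi\,dx=0$ and $\int\rho\psi\,dx=0$. The second identity says that the
constant $\mathbf b=0$ minimizes $\int\rho|\psi-\mathbf b|^2dx$. Comparing with
$\mathbf b=\int\psi\,dx$ and using the Poincar\'e inequality, we get
$\norm\psi\le C\norm{\nabla\psi}$. Also $\norm\phi\le C\norm{\nabla\phi}$, so
$E\le CD^2$.

Thus, as long as $\norm V_3\le\nu$, \eqref{energy} gives $E'+2\alpha E\le0$ for some
$\alpha>0$. Hence $\norm{V(t)}_3\le C\e e^{-\alpha t}$, and (C) applies for small
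$\e$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{Lem-err}]
For a pair $U=(\rho,\uv)$ put
\[
|U|_j=\norm\rho_{2,j}+\norm\uv_{1,j},\qquad
\tn U_j=\norm U_{3,j}+|\p_tU|_j .
\]
By Lemma \ref{Lem-calc}, if $U_1$ and $U_2$ are close to $\Ub^-$ in $H^3(Q_j)$, then
\begin{equation}\label{Lip}
|\cN(U_1)-\cN(U_2)|_j\le C\norm{U_1-U_2}_{3,j},\qquad
|\cP(U_1)-\cP(U_2)|_j\le C\tn{U_1-U_2}_j .
\end{equation}
This applies to $\Ub^\pm$, $U^\pm$, $\Ut^r$ and $\Ut$. Since
$\p_tU^\pm=\cN(\Ub^\pm)-\cN(U^\pm)$, Lemma \ref{Lem-per} gives
$\tn{U^\pm-\Ub^\pm}_j\le C\e e^{-\alpha t}$.

By \eqref{ansatz},
$\Ut-\Ut^r=(1-\Theta)(U^--\Ub^-)+\Theta(U^+-\Ub^+)$. So Lemma \ref{Lem-rare} iii)
gives
\begin{equation}\label{time}
\tn{\Ut-\Ut^r}_j\le C\e e^{-\alpha t}.
\end{equation}
Next, $\Ut-U^-=\Theta(U^+-U^-)$ and $\Ut-U^+=(1-\Theta)(U^--U^+)$, and the same
formulas hold for $\Ut^r$ and $\Ub^\pm$. From now on take the sign $+$ if $j\ge0$
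and $-$ if $j<0$. Then Lemma \ref{Lem-rare} iii) gives
\begin{equation}\label{space}
\tn{\Ut-U^\pm}_j+\tn{\Ut^r-\Ub^\pm}_j\le C\min\{1,e^{2(Kt-|j|)}\}.
\end{equation}
As $U^\pm$ and $\Ub^\pm$ are exact solutions, the error can be written in two
ways:
\[
(g_0,\gv)=\cP(\Ut)-\cP(\Ut^r)
=\big(\cP(\Ut)-\cP(U^\pm)\big)-\big(\cP(\Ut^r)-\cP(\Ub^\pm)\big).
\]
By \eqref{Lip}, $|(g_0,\gv)|_j$ is therefore bounded both by the right side of
\eqref{time} and by the right side of \eqref{space}. Multiplying the two bounds
and summing, we obtain
\[
\norm{g_0}_2^2+\norm{\gv}_1^2
\le C\e e^{-\alpha t}\sum_{j\in\mathbb Z}\min\{1,e^{2(Kt-|j|)}\}
\le C\e(1+t)e^{-\alpha t}\le C\zeta^2 .
\]
Together with \eqref{time}, this proves the first assertion.

The initial data are treated in the same way. By Lemma \ref{Lem-calc}, the map
\[
(\rho,\uv;v,\wv)\mapsto\Big(\rho+v,\ \frac{\rho\uv+\wv}{\rho+v}\Big)
\]
is Lipschitz in $H^2(Q_j)$ near $(\Ub^-;0)$. It sends $(\Ut^r(0);v_0,\wv_0)$,
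$(\Ut^r(0);0)$ and $(\Ub^\pm;v_0,\wv_0)$ to $U_0$, $\Ut^r(0)$ and $U^\pm(0)$,
respectively. Hence
\[
\norm{U_0-\Ut^r(0)}_{2,j}\le C\e,\qquad
\norm{U_0-U^\pm(0)}_{2,j}\le Ce^{-2|j|}.
\]
By \eqref{time} and \eqref{space}, both bounds hold for
$\norm{U_0-\Ut(0)}_{2,j}$. Multiply them and sum over $j$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop-loc}]
We use the classical iteration; cf.\ \cite{MNi}. Let $I=[t_0,t_0+T]$ with $T\le1$,
and put
\[
N_k(V)=\norm V_{L^\infty(I;H^k)}+\norm\psi_{L^2(I;H^{k+1})},\qquad
\mathcal B=\{V:N_s(V)\le\ell\},
\]
where $\ell$ is small and $\nu_1\le\ell/2$. By weak lower semicontinuity,
$\mathcal B$ is complete for the distance defined by $N_1$. For $V\in\mathcal B$, let
$V_*=(\phi_*,\psi_*)$ take the given data at $t_0$ and solve
\[
\p_t\phi_*+(\uvt+\psi)\dn\phi_*=f:=F(V)-\rb\dv\psi,\qquad
\p_t\psi_*-\rb^{-1}L\psi_*=q:=G(V)-a\nabla\phi .
\]
The first equation is covered by Lemma \ref{Lem-tr}, and
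$\int_I[\nabla(\uvt+\psi)]_sdt\le C$. The second is solved by the Fourier
transform, since the symbol of $-L$ is symmetric and at least $\mu|\xi|^2$. For
$1\le k\le s$ these linear problems have unique solutions in $C(I;H^k)$, and
\begin{equation}\label{lin}
N_k(V_*)\le C\big(\norm{V_*(t_0)}_k+\norm f_{L^1(I;H^k)}
+\norm q_{L^2(I;H^{k-1})}\big).
\end{equation}
By Lemma \ref{Lem-calc} and \eqref{bg},
\[
\norm f_s\le C(\norm\psi_{s+1}+\norm V_s+\nu_1),\qquad
\norm q_{s-1}\le C(\ell\norm\psi_{s+1}+\norm V_s+\nu_1).
\]
Hence $N_s(V_*)\le C\nu_1+C(\ell+\sqrt T)\ell$.

Now take $V^{(1)},V^{(2)}\in\mathcal B$, and denote differences by a hat. The
function $\hat V_*$ has zero data and solves the linear problems with velocity
$\uvt+\psi^{(1)}$ and sources $\hat f-\hat\psi\dn\phi_*^{(2)}$ and $\hat q$. Lemma
\ref{Lem-calc} and the embedding $H^1(Q_j)\subset L^4(Q_j)$ give
\begin{align*}
\norm{\hat f-\hat\psi\dn\phi_*^{(2)}}_1
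&\le C\norm{\hat\psi}_2+C\big(1+\norm{\psi^{(2)}}_3\big)\norm{\hat V}_1,\\
\norm{\hat q}&\le C\ell\norm{\hat\psi}_2
+C\big(1+\norm{\psi^{(2)}}_3\big)\norm{\hat V}_1 .
\end{align*}
So \eqref{lin} with $k=1$ yields $N_1(\hat V_*)\le C(\ell+\sqrt T)N_1(\hat V)$.

Fix $\ell$ and $T_0$ with $C(\ell+\sqrt{T_0})\le\frac12$, and then $\nu_1$ with
$C\nu_1\le\ell/2$. For every $T\le T_0$, the map $V\mapsto V_*$ is a contraction of
$\mathcal B$. Its fixed point lies in $C(I;H^s)$ and solves \eqref{pert}. Conversely,
any solution with the given data lies in $\mathcal B$ when $T$ is small enough,
because $\norm{V(t_0)}_s\le\ell/2$. It is then the fixed point.
\end{proof}

\end{document}
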